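\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{gromov}{Gromov's Compactness Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Thickness Formula and $C^{1}$-Compactness]{A Short Proof of the Thickness Formula\\ and $C^{1}$-Compactness for Riemannian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durumeric proved that the normal injectivity radius (thickness) of a compact $C^{1,1}$ submanifold $K$ of a complete Riemannian manifold is the smaller of its geometric focal distance and half of its minimal double critical distance. We derive this formula from the triangle inequality and the first variation of length, by examining the point of a wave front of $K$ that is nearest to $K$. The proof works for all compact $C^{1}$ submanifolds. We also give a direct proof of his companion theorem, that the submanifolds of a compact set with thickness bounded below form a $C^{1}$-compact family with finitely many isotopy types.
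\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{n},g_{0})$ be a smooth, complete, connected Riemannian manifold, and let $K\subset M$ be a compact submanifold without boundary. The thickness $i(K,M)$ is the supremum of the radii of the normal disc bundles on which the normal exponential map is one-to-one. Problems in which thickness is maximized, such as that of ideal knots, lead to submanifolds that are only $C^{1,1}$. The two theorems of Durumeric [D] compute the thickness in this class and provide the compactness needed to maximize it. We give simpler proofs of both.

Three other lengths occur in the first theorem; Section 2 has the definitions. The ball radius $R_{O}(K,M)$ is the radius beyond which some open ball tangent to $K$ meets $K$. The geometric focal distance $F_{g}(K)$ counts only those intersections that accumulate at the point of tangency. The minimal double critical distance $MDC(K)$ measures the geodesics that are normal to $K$ at both ends.

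\begin{theorem}
If $K$ is a compact $C^{1}$ submanifold of $M$ without boundary, then
\[
i(K,M)=R_{O}(K,M)=\min\{F_{g}(K),\tfrac{1}{2}MDC(K)\}.
\]
\end{theorem}

For $C^{1,1}$ submanifolds this is [D, Theorem 1]. For smooth submanifolds, the formula with the usual focal distance comes from Klingenberg's argument [Kl] at a cut point nearest to $K$; see Singh [Si] and Bhowmick [Bh, Lemma 2.3]. In Euclidean space there are versions for knots in [LSDR] and for smooth submanifolds in [AK, Theorem 3.4]. Lieutier and Wintraecken [LW] treat all compact subsets of $\mathbf{R}^{n}$. Their local term is the reach of small pieces of the set, and so it is uniform on a neighborhood by definition. In contrast, $F_{g}$ tests one point at a time, on a neighborhood whose size is not controlled.

This lack of uniformity is the difficulty in Theorem 1. Klingenberg's argument needs the normal exponential map to be locally one-to-one before the focal distance, and below $C^{2}$ the inverse function theorem does not apply. In [D, Propositions 5--7] this is overcome by a semicontinuity theorem for the normal cut value, which is proved by a Morse-theoretic count of the components of sublevel sets.

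We avoid the question by solving a different extremal problem. Fix $r$ slightly larger than the thickness. Among the endpoints of all normal geodesics of length $r$, take one that is nearest to $K$. If $r<F_{g}(K)$, the shortest path from this point to $K$ must run along the same geodesic, which is therefore normal to $K$ at both ends. No cut point is needed, and neither is any local injectivity or second derivative. Cutting corners is Klingenberg's device, and the persistence of a strict local minimum of distance is used in [D, Lemma 1 and Proposition 6]. The new step is to apply them at this point of the wave front.

For a compact set $D\subset M$, $1\leq k\leq n-1$ and $\varepsilon>0$, let $\mathcal{D}(k,\varepsilon,D;M)$ be the family of compact $k$-dimensional $C^{1,1}$ submanifolds $K\subset D$ without boundary such that $i(K,M)\geq\varepsilon$.

\begin{theorem}
The family $\mathcal{D}=\mathcal{D}(k,\varepsilon,D;M)$ has the following properties.

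i. Its members fall into finitely many isotopy classes, and hence into finitely many diffeomorphism classes.

ii. Every sequence in $\mathcal{D}$ has a subsequence that converges in the $C^{1}$ topology to a member of $\mathcal{D}$. The limit is isotopic to all late terms of the subsequence.

iii. The induced metric of $K\in\mathcal{D}$ is $C^{0,1}$. If $K$ is connected, it is the image of a $C^{1,1}$ isometric embedding $(L,g_{\infty})\rightarrow(M,g_{0})$, where $g_{\infty}$ is $C^{1,\alpha}$ in harmonic coordinates for every $\alpha<1$. The space $(L,g_{\infty})$ is a Lipschitz limit of smooth Riemannian manifolds with uniformly bounded curvature and with injectivity radii bounded away from zero. It is an Alexandrov space of bounded curvature with a well defined exponential map.
\end{theorem}

By the last sentence of (ii), a limit of connected members is connected, so this contains [D, Theorem 2]. The proof in [D] smooths the submanifolds while keeping their thickness bounded below, bounds their intrinsic geometry, forms an intrinsic limit by Gromov's Compactness Theorem, and embeds that limit in $M$. We obtain (i) and (ii) from one quadratic inequality and the Arzel\`{a}--Ascoli Theorem. Gromov's theorem enters only in (iii), to supply the harmonic coordinates and the Alexandrov structure, as it does in [D].

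The ideas in this second proof are known ones. The inequality is Federer's [F, 4.8(7) and 4.18], and sharp graph representations of Euclidean submanifolds of positive reach are in [LW]. Compactness through graphs of uniform size appears in Langer [La] and, with isotopy finiteness in $\mathbf{R}^{n}$, in [KSM]. White [Wh, Theorem 2.3] uses reach in an auxiliary Euclidean space to obtain compactness for minimal submanifolds. We prove the estimates that we need.

Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. No result of [D] is used. We do not revisit the further results of [D], such as its numerical bounds for the number of isotopy classes.

\section{Basic Definitions}

The definitions are those of [D]. Submanifolds are nonempty, compact and without boundary, but they need not be connected. We write $TK$, $NK$ and $UNK$ for the tangent, normal and unit normal bundles of a $C^{1}$ submanifold $K$, and $\exp^{N}:NK\rightarrow M$ for the normal exponential map. The distance of $M$ is $d$, and $B(x,r)$ is an open ball. Geodesics have unit speed unless an initial velocity is specified. For $w\in UNK$, put $\gamma_{w}(t)=\exp^{N}(tw)$. The infimum of the empty set is $\infty$.

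\begin{definition}
The thickness $i(K,M)$ is the supremum of all $r\geq0$ such that $\exp^{N}$ is one-to-one on $\{v\in NK:\|v\|<r\}$.
\end{definition}

\begin{definition}
For $p\in K$, let $O_{p}(r)=\bigcup_{w\in UNK_{p}}B(\gamma_{w}(r),r)$. Define
\begin{align*}
R_{O}(K,M)&=\inf\{r>0:O_{p}(r)\cap K\neq\emptyset\text{ for some }p\in K\},\\
F_{g}(K)&=\inf\{r>0:p\in\overline{O_{p}(r)\cap K}\text{ for some }p\in K\}.
\end{align*}
\end{definition}

\begin{definition}
A geodesic of positive length is double critical if both of its endpoints lie on $K$, it is normal to $K$ at both, and each of its two halves is minimal. The infimum of the lengths of these geodesics is $MDC(K)$.
\end{definition}

\begin{definition}
We say that $K_{j}\rightarrow K$ in the $C^{1}$ topology if, for large $j$, there are $C^{1}$ diffeomorphisms $\psi_{j}:K\rightarrow K_{j}$ such that $\psi_{j}(x)\rightarrow x$ and $T(K_{j})_{\psi_{j}(x)}\rightarrow TK_{x}$, uniformly in $x$. Two $C^{1,1}$ submanifolds are isotopic if they are the images of the ends of a $C^{1}$-continuous path of $C^{1,1}$ embeddings into $M$.
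\end{definition}

\section{Thickness Formula}

In this section $K$ is a $C^{1}$ submanifold, and we abbreviate $R_{O}=R_{O}(K,M)$ and $F_{g}=F_{g}(K)$. We assume $\dim K<n$, since otherwise $K=M$ and all the terms in Theorem 1 are infinite. We use two standard consequences of the first variation formula.

\smallskip
(A) If the restriction of $d(y,\cdot)$ to $K$ has a local minimum at $p\neq y$, then every minimal geodesic from $y$ to $p$ is normal to $K$ at $p$.

(B) A piecewise geodesic whose length equals the distance between its endpoints has no corner.
\smallskip

Since $UNK$ is compact, we can define the distance from the wave front to $K$,
\[
m(r)=\min_{w\in UNK}d(\gamma_{w}(r),K),\qquad r\geq0.
\]
This function is $1$-Lipschitz and $m(0)=0$, so $r-m(r)$ is continuous, nonnegative and nondecreasing. Some $O_{p}(r)$ meets $K$ exactly when $m(r)<r$. Therefore
\begin{equation}\label{front}
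m(r)=r\ \text{ for }r\leq R_{O},\qquad m(r)<r\ \text{ for }r>R_{O}.
\end{equation}

\begin{proposition}\label{easy}
$i(K,M)=R_{O}\leq\min\{F_{g},\frac{1}{2}MDC(K)\}$.
\end{proposition}

\begin{proof}
Let $r<i(K,M)$ and $w\in UNK$. By (A), $\gamma_{w}(r)=\exp^{N}v$ for some $v$ with $\|v\|=d(\gamma_{w}(r),K)\leq r$. Injectivity gives $v=rw$. Hence $m(r)=r$, and $i(K,M)\leq R_{O}$.

Conversely, suppose that $\gamma_{v}(s)=\gamma_{w}(t)$ with $0\leq s,t<r<R_{O}$. By \eqref{front}, both $s$ and $t$ equal the distance from this point to $K$. If $t>0$, then $\gamma_{v}|[0,t]$ followed by $\gamma_{w}|[t,r]$ is a path of length $r$ from $K$ to a point at distance $r$ from $K$. It has no corner by (B), so $v=w$. In either case $sv=tw$, and thus $R_{O}\leq i(K,M)$.

The inequality $R_{O}\leq F_{g}$ is contained in the definitions. If $\gamma_{w}(\ell)\in K$ with $\ell>0$, then $m(r)\leq\ell-r<r$ for $\ell/2<r\leq\ell$. Hence $R_{O}\leq\ell/2$.
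\end{proof}

\begin{lemma}\label{small}
$m(r)>0$ for all sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Otherwise there are $r_{j}\downarrow0$ and $w_{j}\in UNK$ with $\gamma_{w_{j}}(r_{j})\in K$, and we may assume that $w_{j}\rightarrow w\in UNK_{p}$. Near $p$, write $K$ as the zero set of a $C^{1}$ submersion $\Phi$. Then
\[
0=r_{j}^{-1}\big(\Phi(\gamma_{w_{j}}(r_{j}))-\Phi(\gamma_{w_{j}}(0))\big)\longrightarrow\Phi^{\prime}(p)w.
\]
So the unit normal $w$ is tangent to $K$, which is impossible.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
If $r<F_{g}$ and $0<m(r)<r$, then $MDC(K)<2r$.
\end{proposition}

\begin{proof}
Write $m=m(r)$. Choose $w\in UNK_{p}$ that realizes this minimum, and put $\gamma=\gamma_{w}$ and $x=\gamma(r)$. Let $\sigma:[0,m]\rightarrow M$ be a shortest geodesic from $x$ to $K$. We claim that $\sigma^{\prime}(0)=\pm\gamma^{\prime}(r)$.

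Fix $R$ with $r<R<F_{g}$, and let $z=\gamma(R)$. By the definition of $F_{g}$, there is a compact neighborhood $A$ of $p$ in $K$ with $d(z,A)\geq R$. The only point $a\in A$ with $d(a,x)\leq r$ is $p$. Indeed, a minimal geodesic from such a point to $x$, followed by $\gamma|[r,R]$, has length at most $R\leq d(a,z)$. So it has length $R$, and by (B) it is $\gamma|[0,R]$.

Let $y=\sigma(t)$ with $0<t<m$, and put $s=d(y,A)>0$. As $t\rightarrow0$, the points of $A$ nearest to $y$ tend to $p$. Fix $t$ so small that they are interior to $A$ in $K$. By (A), $y=\gamma_{v}(s)$ for some $v\in UNK$. The definition of $m$ now gives
\[
m\leq d(\gamma_{v}(r),K)\leq d(\gamma_{v}(r),y)+d(y,K)\leq|s-r|+m-t.
\]
Hence $|s-r|\geq t$, and there are two cases.

\textbf{Case 1.} $s\geq r+t$. Then $d(p,y)\geq r+t$. The path from $p$ along $\gamma$ to $x$ and then along $\sigma$ to $y$ has length $r+t$. By (B), $\sigma^{\prime}(0)=\gamma^{\prime}(r)$.

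\textbf{Case 2.} $s\leq r-t$. Then $d(z,y)\geq d(z,A)-s\geq R-r+t$. The path from $z$ back along $\gamma$ to $x$ and then along $\sigma$ to $y$ has length $R-r+t$. By (B), $\sigma^{\prime}(0)=-\gamma^{\prime}(r)$.

This proves the claim. By (A), $\sigma$ ends normally on $K$. So $\gamma|[0,\ell]$ is normal to $K$ at both ends, where $\ell=r\pm m\in(0,2r)$. Its halves are minimal, because $\ell/2<F_{g}$ implies that $q\notin O_{q}(\ell/2)$ for every $q\in K$. Thus it is double critical.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
By Proposition \ref{easy}, it suffices to show that $MDC(K)\leq2R_{O}$ when $R_{O}<F_{g}$. Take $r>R_{O}$ close to $R_{O}$. Then $r<F_{g}$, and $m(r)<r$ by \eqref{front}. Also $m(r)>0$: this follows from continuity and $m(R_{O})=R_{O}$ if $R_{O}>0$, and from Lemma \ref{small} if $R_{O}=0$. Proposition \ref{key} gives $MDC(K)<2r$. Let $r\downarrow R_{O}$.
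\end{proof}

\begin{remark}
Lemma \ref{small} shows that $MDC(K)>0$. If $R_{O}<F_{g}$, the geodesics found above subconverge as $r\downarrow R_{O}$ to a double critical geodesic of length exactly $2R_{O}$. By \eqref{front}, its halves are shortest paths from its midpoint to $K$. So Theorem 1 is unchanged if this stronger minimality is required in the definition of $MDC(K)$.
\end{remark}

\section{Compactness}

Fix a smooth proper embedding $M\subset\mathbf{R}^{N}$, which need not be isometric, and a smooth retraction $\Pi$ of an open neighborhood of $M$ onto $M$. We write $|\cdot|$ for Euclidean norms and their operator norms, and keep $\|\cdot\|$ and $d$ for the metric $g_{0}$. For $p\in K$, let $P_{p}$ be the Euclidean orthogonal projection onto $TK_{p}$, and let $P_{p}^{\perp}=I-P_{p}$.

\begin{lemma}\label{quad}
There is $C>0$ such that every $K\in\mathcal{D}(k,\varepsilon,D;M)$ satisfies
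\begin{equation}\label{federer}
|P_{p}^{\perp}(q-p)|\leq C|q-p|^{2}\qquad\text{for all }p,q\in K.
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<r\leq\varepsilon$ so that $2r$ is less than the injectivity radius of $M$ at every point within distance $\varepsilon$ of $D$. For $p\in D$ and $w,\xi\in TM_{p}$ with $\|w\|=1$ and $\|\xi\|\leq r/2$, the distance $d(\exp_{p}rw,\exp_{p}\xi)$ lies in $[r/2,3r/2]$. It is therefore smooth in $(p,w,\xi)$. Taylor's formula and compactness give a constant $c$ with
\[
d(\exp_{p}rw,\exp_{p}\xi)\leq r-g_{0}(w,\xi)+c\|\xi\|^{2}.
\]
If $p$ and $q=\exp_{p}\xi$ lie on $K$ and $w\in UNK_{p}$, the left side is at least $r$, by Proposition \ref{easy} and \eqref{front}. So the component of $\xi$ in $NK_{p}$ has length at most $c\|\xi\|^{2}$. Uniformly over $D$, the two norms are comparable, $q-p=\xi+O(\|\xi\|^{2})$, and $\|\xi\|=d(p,q)=O(|q-p|)$. This proves \eqref{federer} when $d(p,q)\leq r/2$. For the remaining pairs in $D$, $|q-p|$ is bounded away from zero, and it suffices to enlarge $C$.
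\end{proof}

\begin{lemma}\label{graph}
Let $K\subset\mathbf{R}^{N}$ be a $C^{1}$ submanifold that satisfies \eqref{federer}, and put $\delta=1/(120C)$. For each $p\in K$ there is a $C^{1}$ map $X:\{u\in TK_{p}:|u|<\delta\}\rightarrow K$ such that
\[
X(0)=p,\quad P_{p}(X(u)-p)=u,\quad|X^{\prime}|\leq2,\quad\operatorname{Lip}(X^{\prime})\leq224C,
\]
and the image of $X$ contains every $y\in K$ with $|y-p|<\delta$.
\end{lemma}

\begin{proof}
Let $q\in K$, let $u\in TK_{q}$ with $|u|=1$, and let $\varphi(t)$ be the Euclidean distance from $x=q+tu$ to $K$, for $t>0$. Let $y\in K$ be nearest to $x$, so that $|y-q|\leq2t$. The function $\varphi$ is Lipschitz. Where it is differentiable and positive, $\varphi^{\prime}(t)=\nu\cdot u$ with $\nu=(x-y)/|x-y|$, because $\varphi(s)\leq|q+su-y|$ with equality at $s=t$. Since $\nu$ is orthogonal to $TK_{y}$, \eqref{federer} gives
\[
t\varphi^{\prime}(t)=\varphi(t)+\nu\cdot(y-q)\leq\varphi(t)+4Ct^{2}.
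\]
Where $\varphi$ is differentiable and zero, $\varphi^{\prime}=0$. Thus $(\varphi/t)^{\prime}\leq4C$ almost everywhere. As $u$ is tangent to $K$, $\varphi/t\rightarrow0$ when $t\rightarrow0$. Hence $\varphi(t)\leq4Ct^{2}$.

For $p\neq q$ in $K$, take $t=|p-q|$. Then $|y-p|\leq3t$, and applying $P_{p}^{\perp}$ to $tu=(x-y)+(y-p)-(q-p)$ gives $t|P_{p}^{\perp}u|\leq(4+9+1)Ct^{2}$. So $|P_{p}^{\perp}P_{q}|\leq14C|p-q|$. Since $P_{p}-P_{q}=(P_{q}^{\perp}P_{p})^{T}-P_{p}^{\perp}P_{q}$, we obtain
\begin{equation}\label{planes}
|P_{p}-P_{q}|\leq28C|p-q|.
\end{equation}

Now fix $p$, and let $K_{p}=\{y\in K:|y-p|\leq2\delta\}$. For $y,q\in K_{p}$, \eqref{federer} and \eqref{planes} give $|P_{p}-P_{q}|<\frac{1}{2}$ and
\[
|P_{p}^{\perp}(y-q)|\leq(4C\delta+56C\delta)|y-q|=\tfrac{1}{2}|y-q|.
\]
So the map $y\mapsto P_{p}(y-p)$ is one-to-one on the compact set $K_{p}$. It is a local diffeomorphism where $|y-p|<2\delta$, and it has norm at least $\delta$ where $|y-p|=2\delta$. Its image therefore meets the ball $\{|u|<\delta\}$ in a nonempty open and closed subset, which must be the whole ball. Let $X$ be the inverse over this ball. Its image contains the required points. For $v\in TK_{q}$ we have $(I+P_{p}-P_{q})v=P_{p}v$, and hence
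\[
X^{\prime}(u)=(I+P_{p}-P_{X(u)})^{-1}|_{TK_{p}}.
\]
This gives $|X^{\prime}|\leq2$, and then $\operatorname{Lip}(X^{\prime})\leq4\cdot28C\cdot2$ by \eqref{planes}.
\end{proof}

\begin{lemma}\label{model}
For every $C^{1}$ submanifold $K\subset\mathbf{R}^{N}$, there are a closed smooth manifold $S$ and a smooth map $\pi$ from a neighborhood of $K$ to $S$ such that $\pi|K$ is a $C^{1}$ diffeomorphism onto $S$.
\end{lemma}

\begin{proof}
We use three basic facts from [H, Chapter 2]: a $C^{1}$ manifold is $C^{1}$-diffeomorphic to a smooth one, smooth maps are dense among $C^{1}$ maps, and diffeomorphisms of closed manifolds form a $C^{1}$-open set. Take a $C^{1}$ diffeomorphism $K\rightarrow S$ with $S$ a smooth submanifold of a Euclidean space. Extend it to a $C^{1}$ map of a neighborhood of $K$ by a partition of unity. Approximate the extension by a smooth map, and compose with a smooth retraction onto $S$.
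\end{proof}

The following published result is needed only for part (iii) of Theorem 2.

\begin{gromov}
Let $g_{j}$ be smooth Riemannian metrics on a closed connected manifold $S$. Suppose that their sectional curvatures and diameters are uniformly bounded, and that their volumes are bounded away from zero. Then their injectivity radii are bounded away from zero {\upshape[Ch]}. After passing to a subsequence, there are a closed smooth manifold $L$ and $C^{2}$ diffeomorphisms $\phi_{j}:L\rightarrow S$ such that $\phi_{j}^{\ast}g_{j}$ converges in $C^{1}$ to a Riemannian metric $g_{\infty}$. This metric has an atlas of harmonic coordinates, which are $C^{2}$ functions on $L$, and in them it is $C^{1,\alpha}$ for every $\alpha<1$ {\upshape[Pe], [GW]}. The space $(L,g_{\infty})$ has curvature bounded above and below in the sense of Alexandrov {\upshape[Ni]}.
\end{gromov}

\subsection{Proof of Theorem 2}

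\begin{proof}
We begin with (ii). Subsequences keep the index $j$.

ii. Let $K_{j}\in\mathcal{D}$. The nonempty compact subsets of $D$ form a compact space in the Hausdorff distance, so we may assume that $K_{j}$ converges to a compact set $K\subset D$. Cover $K$ by finitely many open Euclidean balls of radius $\delta$ with centers on $K$. For each center $p$, choose $p_{j}\in K_{j}$ tending to $p$, and identify $T(K_{j})_{p_{j}}$ with $\mathbf{R}^{k}$ by a Euclidean isometry. Lemmas \ref{quad} and \ref{graph} give maps $X_{j}:\{u\in\mathbf{R}^{k}:|u|<\delta\}\rightarrow K_{j}$ and linear maps $Q_{j}:\mathbf{R}^{N}\rightarrow\mathbf{R}^{k}$ of norm one, with $Q_{j}(X_{j}(u)-p_{j})=u$. By the Arzel\`{a}--Ascoli Theorem we may assume, for each of the centers, that $Q_{j}\rightarrow Q$ and that $X_{j}$ converges in $C^{1}$ to a $C^{1,1}$ map $X$ with values in $K$.

The map $X$ is an embedding, since $Q(X(u)-p)=u$. If $y_{j}\in K_{j}$ tends to $y$ and $|y-p|<\delta$, then $y_{j}=X_{j}(Q_{j}(y_{j}-p_{j}))$ for large $j$, and so $y=X(Q(y-p))$. It follows that $K$ is a $k$-dimensional $C^{1,1}$ submanifold, and that along any subsequence
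\begin{equation}\label{tangent}
y_{j}\in K_{j},\ y_{j}\rightarrow y\quad\Longrightarrow\quad T(K_{j})_{y_{j}}\rightarrow TK_{y}.
\end{equation}

Take $\pi$ and $S$ for $K$ from Lemma \ref{model}. By \eqref{tangent}, $\pi|K_{j}$ is a local diffeomorphism for large $j$. It is also one-to-one for large $j$. Otherwise, along a subsequence, there are $x_{j}\neq y_{j}$ in $K_{j}$ with $\pi(x_{j})=\pi(y_{j})$, such that $x_{j}$, $y_{j}$ and $(x_{j}-y_{j})/|x_{j}-y_{j}|$ all converge. The points have a common limit $y$, since $\pi|K$ is one-to-one. The limiting unit vector lies in $\ker\pi^{\prime}(y)$, and it lies in $TK_{y}$ by \eqref{federer} and \eqref{tangent}. This is a contradiction. Finally, $\pi(K_{j})$ is open and closed in $S$, and for large $j$ it meets every component. Thus $\pi|K_{j}$ is a diffeomorphism onto $S$.

The inverses $e_{j}=(\pi|K_{j})^{-1}$ and $e=(\pi|K)^{-1}$ are $C^{1,1}$ embeddings, because $\pi$ is smooth and the submanifolds are $C^{1,1}$. If $s_{j}\rightarrow s$ in $S$, every limit point of $e_{j}(s_{j})$ lies in $K\cap\pi^{-1}(s)$, so $e_{j}(s_{j})\rightarrow e(s)$. The derivative $e_{j}^{\prime}(s_{j})$ is the inverse of $\pi^{\prime}$ on the tangent plane of $K_{j}$, so it tends to $e^{\prime}(s)$ by \eqref{tangent}. Hence $e_{j}\rightarrow e$ in $C^{1}$, and the maps $\psi_{j}=e_{j}\circ e^{-1}$ show that $K_{j}\rightarrow K$ in the $C^{1}$ topology. Since embeddings of $S$ form a $C^{1}$-open set, for large $j$ the maps
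\[
\Pi\circ((1-t)e+te_{j}),\qquad0\leq t\leq1,
\]
are $C^{1,1}$ embeddings. They form an isotopy from $K$ to $K_{j}$.

By \eqref{tangent}, each $w\in UNK$ is a limit of vectors $w_{j}\in UN(K_{j})$. Therefore
\[
d(\gamma_{w}(\varepsilon),K)=\lim_{j}d(\gamma_{w_{j}}(\varepsilon),K_{j})=\varepsilon.
\]
Proposition \ref{easy} and \eqref{front} give $i(K,M)\geq\varepsilon$, that is, $K\in\mathcal{D}$.

i. An infinite sequence of pairwise nonisotopic members of $\mathcal{D}$ would contradict (ii).

iii. For $K\in\mathcal{D}$, Lemma \ref{model} gives a $C^{1,1}$ embedding $e=(\pi|K)^{-1}:S\rightarrow M$ with image $K$. So $e^{\ast}g_{0}$ is $C^{0,1}$. Suppose that $K$ is connected. Mollify the $\mathbf{R}^{N}$-valued map $e$ in charts, using a fixed partition of unity, and compose with $\Pi$. This gives smooth maps $f_{j}:S\rightarrow M$ that converge to $e$ in $C^{1}$ and are bounded in $C^{2}$. For large $j$ they are embeddings with uniformly bounded second fundamental forms. By the Gauss equation, the metrics $g_{j}=f_{j}^{\ast}g_{0}$ have uniformly bounded sectional curvature. They converge uniformly to $e^{\ast}g_{0}$, which bounds their diameters from above and their volumes from below. Gromov's Compactness Theorem now provides $L$, $\phi_{j}$ and $g_{\infty}$, with the stated regularity and curvature bounds. The maps $\phi_{j}$ exhibit $(L,g_{\infty})$ as the Lipschitz limit of $(S,g_{j})$.

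The map $h_{j}=f_{j}\circ\phi_{j}$ embeds $(L,\phi_{j}^{\ast}g_{j})$ isometrically in $M$. In local coordinates,
\[
\partial_{a}\partial_{b}h_{j}^{\mu}=\Gamma_{ab}^{c}\,\partial_{c}h_{j}^{\mu}-\bar{\Gamma}_{\nu\lambda}^{\mu}\,\partial_{a}h_{j}^{\nu}\,\partial_{b}h_{j}^{\lambda}+II_{ab}^{\mu},
\]
where $\Gamma$ and $\bar{\Gamma}$ are the Christoffel symbols of $\phi_{j}^{\ast}g_{j}$ and $g_{0}$, and $II$ is the second fundamental form. The right side is bounded independently of $j$. So a subsequence of $h_{j}$ converges in $C^{1}$ to a $C^{1,1}$ map $h$ with $h^{\ast}g_{0}=g_{\infty}$ and $h(L)=K$. If $h(x)=h(y)$, then along a subsequence $\phi_{j}(x)$ and $\phi_{j}(y)$ converge to points with the same image under $e$, hence to the same point. Then $d_{g_{\infty}}(x,y)=\lim_{j}d_{g_{j}}(\phi_{j}(x),\phi_{j}(y))=0$. Thus $h$ is the required isometric embedding.

Finally, let $v\in TL$. The geodesics of $\phi_{j}^{\ast}g_{j}$ with initial velocity $v$ are bounded in $C^{2}$, and they minimize on intervals of a fixed length. A subsequence converges in $C^{1}$ on bounded intervals to a locally minimizing geodesic of $g_{\infty}$ with initial velocity $v$. This geodesic is unique, because under a lower curvature bound two geodesics that leave a point at angle zero coincide. So the exponential map of $g_{\infty}$ is well defined.
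\end{proof}

\section{References}

[AK] E. Aamari, J. Kim, F. Chazal, B. Michel, A. Rinaldo and L. Wasserman, \textit{Estimating the reach of a manifold}, Electron. J. Stat. \textbf{13} (2019), 1359--1399.

[Bh] A. Bhowmick, \textit{Stability of the injectivity radius and the cut locus of submanifolds under perturbations}, arXiv:2605.26499.

[Ch] J. Cheeger, \textit{Finiteness theorems for Riemannian manifolds}, Amer. J. Math. \textbf{92} (1970), 61--74.

[D] O. C. Durumeric, \textit{Thickness formula and $C^{1}$-compactness for $C^{1,1}$ Riemannian submanifolds}, arXiv:math/0204050.

[F] H. Federer, \textit{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

[GW] R. E. Greene and H. Wu, \textit{Lipschitz convergence of Riemannian manifolds}, Pacific J. Math. \textbf{131} (1988), 119--141.

[H] M. W. Hirsch, \textit{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

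[Kl] W. Klingenberg, \textit{Contributions to Riemannian geometry in the large}, Ann. of Math. \textbf{69} (1959), 654--666.

[KSM] S. Kolasi\'{n}ski, P. Strzelecki and H. von der Mosel, \textit{Compactness and isotopy finiteness for submanifolds with uniformly bounded geometric curvature energies}, arXiv:1504.04538.

[La] J. Langer, \textit{A compactness theorem for surfaces with $L_{p}$-bounded second fundamental form}, Math. Ann. \textbf{270} (1985), 223--234.

[LSDR] R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon, \textit{Thickness of knots}, Topology Appl. \textbf{91} (1999), 233--244.

[LW] A. Lieutier and M. Wintraecken, \textit{Manifolds of positive reach, differentiability, tangent variation, and attaining the reach}, SoCG 2026, LIPIcs 367, Article 74; arXiv:2412.04906.

[Ni] I. G. Nikolaev, \textit{Bounded curvature closure of the set of compact Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{24} (1991), 171--177.

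[Pe] S. Peters, \textit{Convergence of Riemannian manifolds}, Compositio Math. \textbf{62} (1987), 3--16.

[Si] H. Singh, \textit{On the cut locus and the focal locus of a submanifold in a Riemannian manifold II}, Publ. Inst. Math. (Beograd) \textbf{41(55)} (1987), 119--124.

[Wh] B. White, \textit{Degree theory for minimal submanifolds}, arXiv:2612.16115.

\end{document}
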